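\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{
\textbf{Britton's lemma and the embedding theorems for cyclically presented groups}
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $k\geq 1$, let $w=w(x_0,\ldots,x_k)$ be a cyclically reduced word in which both $x_0$ and $x_k$
occur, and put $V=\langle x_0,\ldots,x_k \mid w\rangle$.  If a subset $Y$ of $\{x_0,\ldots,x_k\}$
misses some letter of $w$, then the Freiheitssatz \cite{M} says that $Y$ is a free basis of
$\langle Y\rangle\leq V$.  Such subgroups are known as \textit{Magnus subgroups}, and the two that
matter most here are
\[
M_0=\langle x_1,\ldots,x_k\rangle \quad\mathrm{and}\quad M_k=\langle x_0,\ldots,x_{k-1}\rangle .
\]
The intersection of Magnus subgroups $\langle Y\rangle$ and $\langle Z\rangle$ is
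\textit{exceptional} if it is larger than $\langle Y\cap Z\rangle$.  Exceptional intersections are
analysed in \cite{C,Ho}.

Now let $\theta$ be the shift $x_i\mapsto x_{i+1}$ on words in the letters $x_i$
($i\in\mathbb{Z}$).  Reducing subscripts mod $n$ gives the \textit{cyclically presented group}
\[
G_n(w)=\langle x_0,\ldots,x_{n-1} \mid w,w\theta,\ldots,w\theta^{n-1}\rangle .
\]

Higman \cite{Hi} showed that $G_4(x_0^{-1}x_1x_0x_1^{-2})$ is infinite by gluing two halves of it
along a free subgroup.  His argument is given for a general cycle of groups in
\cite[Lemma 3.3]{KKR}, under a hypothesis which for us would read $M_0\cap M_k=\{1\}$ and so forces
$k=1$.  For arbitrary $k$, Edjvet and Howie \cite{EH} proved two theorems that embed $V$ in
$G_n(w)$.  They decompose each half as a chain of amalgamated one-relator groups and study its
Bass--Serre tree.  For the first theorem they play ping-pong on this tree.  For the second they
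prove an injectivity criterion for maps between graphs of groups, using an immersion of trees.

In this paper we give simpler proofs of both theorems.  We keep Higman's gluing step, and replace
the rest by a count of stable letters in a single HNN extension of $V$.

For the first statement we need the group
\[
H_1=\langle x_0,\ldots,x_{3k-1} \mid w,w\theta,\ldots,w\theta^{2k-1}\rangle .
\]

\textbf{Theorem 1.1} \cite{EH} \quad \textit{Suppose that}
\begin{equation}\label{hyp}
\bigcap_{j=0}^{k}\langle x_j,\ldots,x_{j+k-1}\rangle=\{1\} \quad \textit{in } H_1 .
\end{equation}
\textit{If $n\geq 4k$ then the natural map
$\langle x_i,\ldots,x_{i+k} \mid w\theta^i\rangle\to G_n(w)$ is injective for every $i$, and
$G_n(w)$ is infinite.}

The proof is in Section 2, where we also deduce the following.

\textbf{Corollary 1.2} \cite{EH} \quad \textit{If $M_0\cap M_k$ is not exceptional then
\eqref{hyp} holds, and so $G_n(w)$ is infinite whenever $n\geq 4k$.}

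The second theorem needs a definition from \cite{EH}.  Fix $t$ with $0<t\leq k$, and for
$1\leq i\leq k-t$ let $M_{i,i+t-1}$ be the subgroup of $V$ obtained by omitting the generators
$x_i,\ldots,x_{i+t-1}$.  The word $w$ is $t$-\textit{pure} if:
\begin{enumerate}
\item[1.]
each of these runs $x_i,\ldots,x_{i+t-1}$ contains a letter of $w$, so that $M_{i,i+t-1}$ is a
Magnus subgroup; and
\item[2.]
none of the intersections $M_0\cap M_k$, $M_{i,i+t-1}\cap M_0$, $M_{i,i+t-1}\cap M_k$ is
exceptional.
\end{enumerate}

\textbf{Theorem 1.3} \cite{EH} \quad \textit{If $w$ is $t$-pure and $n\geq 2k+2t$ then the natural
map $\langle x_i,\ldots,x_{i+k} \mid w\theta^i\rangle\to G_n(w)$ is injective for every $i$, and
$G_n(w)$ is infinite.}

The range of $n$ in Theorem 1.1 calls for comment.  The arXiv version of \cite{EH} introduces the
theorem with the assumption $n\geq 3k$, but its proof and the discussion of it use $n\geq 4k$.
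Edjvet and Howie point out that $n=3k$ is impossible, and suggest that other methods might lower the
bound $4k$.  Our HNN extension, together with Euler's formula, settles all the values in between.
We know of no earlier proof of this.

\textbf{Theorem 1.4} \quad \textit{Theorem 1.1 and Corollary 1.2 hold for all $n\geq 3k+1$.}

Section 3 contains the proof of Theorem 1.3.  Section 4, on which the preceding proofs do not
depend, contains that of Theorem 1.4.  Some remarks and examples are collected in Section 5.

\section{Proof of Theorem 1.1}

By the Freiheitssatz, $\theta$ induces an isomorphism $M_k\to M_0$.  So we can form the HNN extension
\[
E=\langle x_0,\ldots,x_k,s \mid w,\ s^{-1}x_is=x_{i+1}\ (0\leq i<k)\rangle ,
\]
familiar from Moldavanskii's treatment of one-relator groups (see \cite[IV.5]{LS}).  A
\textit{pinch} is an expression $s^{-1}vs$ with $v\in M_k$, or $svs^{-1}$ with $v\in M_0$.  We use
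the following standard facts \cite[IV.2]{LS}.  The base of an HNN extension embeds in it, as do the
factors of an amalgamated free product.  A product $v_0s^{\pm1}v_1\cdots s^{\pm1}v_m$ with $m\geq1$
and all $v_j\in V$ is non-trivial in $E$ if it contains no pinch (Britton's lemma).

Put $x_i=s^{-i}x_0s^i\in E$ for all $i\in\mathbb{Z}$.  Then $\theta$ is conjugation by $s$, and
every $w\theta^i$ is trivial in $E$.  Call an integer $p\geq k$ \textit{good} if
$x_0,\ldots,x_{k-1},x_p,\ldots,x_{p+k-1}$ freely generate a subgroup of $E$.  Higman's gluing step
takes the following form.

\textbf{Lemma 2.1} \quad \textit{If $p$ and $n-p$ are good then the natural map
$\langle x_i,\ldots,x_{i+k} \mid w\theta^i\rangle\to G_n(w)$ is injective for every $i$, and
$G_n(w)$ is infinite.}

\textit{Proof}.  Take a second copy $E'$ of $E$, with elements $x_i'$.  As $p$ and $n-p$ are good, we
may amalgamate $E$ and $E'$ along free subgroups of rank $2k$ by setting
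\[
x_i=x'_{n+i}, \qquad x_{p+i}=x'_{p+i} \qquad (0\leq i<k).
\]
In the resulting group $K$, any $k+1$ cyclically consecutive terms of
$x_0,\ldots,x_{p-1},x'_p,\ldots,x'_{n-1}$ are consecutive terms of $x_0,\ldots,x_{p+k-1}$ or of
$x'_p,\ldots,x'_{n+k-1}$, and so satisfy the relation $w$.  These $n$ elements therefore define a
homomorphism $G_n(w)\to K$.  The composite $V\to G_n(w)\to K$ is the inclusion $V\leq E\leq K$, so
$V\to G_n(w)$ is injective.  The shift automorphism of $G_n(w)$ gives the other values of $i$, and
$V$ is infinite because it contains $M_k$.  $\Box$

\textbf{Proof of Theorem 1.1} \quad We first translate \eqref{hyp} into a statement about $E$:
\begin{equation}\label{run}
\textit{if $g\neq 1$, at most $k$ consecutive terms of $(s^{-i}gs^i)_{i\in\mathbb{Z}}$ lie in $M_k$.}
\end{equation}
Indeed, let $g_0,\ldots,g_k$ be words in $x_0,\ldots,x_{k-1}$ with $g_j=s^{-1}g_{j+1}s$ in $E$ for
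$0\leq j<k$.  Then $g_j=g_{j+1}\theta$ in $V$, so $g_j\theta^j=g_{j+1}\theta^{j+1}$ is a consequence
of the relator $w\theta^j$.  Hence $g_0=g_1\theta=\cdots=g_k\theta^k$ in $H_1$.  By \eqref{hyp},
$g_0$ is trivial in $H_1$, and therefore in $E$.

By Lemma 2.1 it is enough to show that every $p\geq 2k$ is good.  A non-empty reduced word in
$x_0,\ldots,x_{k-1}$ is non-trivial by the Freiheitssatz.  Any other non-empty reduced word in the
$2k$ letters can be written as
\[
a_0\,s^{-p}\,b_1\,s^{p}\,a_1\,s^{-p}\,b_2\,s^{p}\cdots s^{-p}\,b_r\,s^{p}\,a_r \qquad (r\geq 1),
\]
where all $a_j,b_j$ lie in $M_k$ and only $a_0,a_r$ may be trivial.  Remove pinches around each
$b_j$, and around each $a_j$ with $0<j<r$, for as long as possible.  To remove $m$ pinches around
$b_j$ we need $s^{-i}b_js^i\in M_k$ for $0\leq i<m$, so $m\leq k$ by \eqref{run}.  To remove $m$
pinches around $a_j$ we need $s^ia_js^{-i}\in M_k$ for $0\leq i\leq m$, so $m\leq k-1$.  Each power
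$s^{\pm p}$ thus loses at most $2k-1<p$ letters.  All of these powers survive and no pinch remains,
so the word is non-trivial by Britton's lemma.  $\Box$

\textbf{Proof of Corollary 1.2} \quad Suppose that $g_0=g_1\theta=\cdots=g_k\theta^k$ in $H_1$,
where the $g_j$ are reduced words in $x_0,\ldots,x_{k-1}$.  Passing to $E$ shows that
$g_j=g_{j+1}\theta$ in $V$.  This element lies in $M_0\cap M_k=\langle x_1,\ldots,x_{k-1}\rangle$,
so $g_j$ and $g_{j+1}\theta$ are the same word, by the Freiheitssatz.  Hence $g_0$ and
$g_k\theta^k$ are the same word.  They have no letter in common, so $g_0$ is empty.  $\Box$

\section{Proof of Theorem 1.3}

By Lemma 2.1 it is enough to show that every $p\geq k+t$ is good.  Let $u$ be a non-empty reduced
word in $x_0,\ldots,x_{k-1},x_p,\ldots,x_{p+k-1}$.  Cut $u$ into non-empty subwords
$v_1\theta^{i_1},\ldots,v_r\theta^{i_r}$, where each $v_j$ is a word in $x_0,\ldots,x_k$; cutting
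into single letters shows that this can be done.  In $E$ we then have
\begin{equation}\label{cut}
u=s^{-i_1}\,v_1\,s^{i_1-i_2}\,v_2\cdots s^{i_{r-1}-i_r}\,v_r\,s^{i_r}.
\end{equation}
Choose the subwords and the integers $i_j$ so that \eqref{cut} has as few letters $s^{\pm1}$ as
possible.  By merging neighbouring subwords we may assume that $i_j\neq i_{j+1}$ for $1\leq j<r$.

The letters available to $u$ form two blocks of length $k$, separated by at least $t$ missing
letters.  So if $v_j$ involves both $x_0$ and $x_k$, then it omits $t$ consecutive letters between
them.  In every case, therefore, $v_j$ is a reduced word in the basis of one of the Magnus subgroups
$M_0$, $M_k$, $M_{i,i+t-1}$.  Hence $v_j\neq1$ in $V$.  Moreover, by $t$-purity, $v_j$ lies in $M_k$
only if it omits $x_k$, and in $M_0$ only if it omits $x_0$.

If \eqref{cut} contained a pinch $s^{-1}v_js$, then $v_j$ would omit $x_k$, and replacing
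$(v_j,i_j)$ by $(v_j\theta,i_j-1)$ would save two letters $s^{\pm1}$.  A pinch $sv_js^{-1}$ is
excluded in the same way, using $(v_j\theta^{-1},i_j+1)$.  So if $s$ occurs in \eqref{cut} then
$u\neq1$ by Britton's lemma, and if it does not then $u=v_1\neq1$.  $\Box$

\section{Proof of Theorem 1.4}

We use the $C(4)$--$T(4)$ count of small cancellation theory \cite[Chapter V]{LS}, applied to a graph
of `hubs' of the kind used in \cite{SBR}.  For related diagram methods when each relator involves
two generators, see \cite{P}.

Recall that a \textit{picture} over a presentation consists of finitely many disjoint small discs
inside a planar disc $D$, together with finitely many disjoint arcs, each either closed or ending on
the small discs or on $\partial D$.  Each arc has a transverse orientation and is labelled by a
generator, so that a path crossing the arcs reads a word.  The word around each small disc is a
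relator, up to inversion and cyclic permutation.  Van Kampen's lemma states that a word is trivial
in the group if and only if it is the word around $\partial D$ in some picture (see \cite{BP}, or
\cite[V.1]{LS} for the dual form).

Assume \eqref{hyp}, and hence \eqref{run}, and let $n>3k$.  Add the relator $s^n$ to the presentation
of $E$ to obtain a group $\overline{E}$.  There $x_{i+n}=x_i$, so $V\to\overline{E}$ factors through
$G_n(w)$, and it suffices to prove that this map is injective.

Suppose not.  Call a disc labelled $s^{\pm n}$ a \textit{hub}.  Among all pictures over
$\overline{E}$ whose boundary word is a word in $x_0,\ldots,x_k$ that is non-trivial in $V$, choose
one with the fewest hubs.  It has a hub, since $V$ embeds in $E$.  Also
\begin{equation}\label{min}
\textit{no simple closed curve enclosing a hub reads a word trivial in $E$,}
\end{equation}
for otherwise its interior could be refilled without hubs.

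A disc labelled $s^{-1}x_isx_{i+1}^{-1}$ meets exactly two ends of $s$-arcs, and their transverse
orientations agree.  Joining the $s$-arcs across these discs, and ignoring the closed curves that
arise, we obtain a plane graph $\Gamma$ whose vertices are the hubs, each of degree $n$.  Each edge
$e$ has a back and a front, the transverse orientation pointing to the front.  A path along the back
of $e$ reads a word $g_e$ in $x_0,\ldots,x_{k-1}$, and the parallel path along the front reads
$g_e\theta$.  We make three observations.
\begin{enumerate}
\item[(i)]
\textit{$\Gamma$ is bipartite.}  The transverse orientations at a hub are all clockwise or all
anticlockwise, and the two ends of an edge are of opposite kinds.
\item[(ii)]
\textit{$\Gamma$ is connected.}  Otherwise the outer boundary of a thin neighbourhood of an
innermost component encloses some but not all of the hubs, and crosses no $s$-arc.  By the choice of
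picture it reads a word that is trivial in $V$, contrary to \eqref{min}.
\item[(iii)]
\textit{$\Gamma$ has no row of $k+1$ parallel edges}, that is, no edges $e_0,\ldots,e_k$ such that
each consecutive pair bounds a two-sided bounded face.  Given such a row, number it so that the face
between $e_j$ and $e_{j+1}$ is in front of $e_j$, and read all its edges from the same hub.  These
faces contain no hubs, so $g_{e_{j+1}}=g_{e_j}\theta=s^{-1}g_{e_j}s$ in $E$.  By \eqref{run},
$g_{e_0}=1$ in $E$.  The boundary of a thin neighbourhood of $e_0$ and its two hubs reads
$g_{e_0}\,s^{-(n-1)}\,(g_{e_0}\theta)^{-1}\,s^{n-1}$, which is then trivial in $E$, contrary to
\eqref{min}.
\end{enumerate}

Replace each maximal row of parallel edges by a single edge.  This gives a connected plane graph,
with $c_0$ vertices, $c_1$ edges and $c_2$ bounded faces, say.  By (iii) every vertex has degree at
least $n/k>3$, so $4c_0\leq 2c_1$.  No bounded face is now two-sided, so by (i) each has at least
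four sides, and $4c_2\leq 2c_1$.  Euler's formula gives the contradiction
$1=c_0-c_1+c_2\leq 0$.  $\Box$

\section{Concluding remarks}

\subsection{}
The bound in Theorem 1.4 is best possible for every $k$, by the example
$w=x_0^{-1}x_kx_0x_k^{-2}$ noted in \cite{EH}.  Here $V$ is the free product of the free group on
$x_1,\ldots,x_{k-1}$ with a Baumslag--Solitar group in which
$\langle x_0\rangle\cap\langle x_k\rangle=\{1\}$.  So $M_0\cap M_k$ is not exceptional and
\eqref{hyp} holds.  But $G_{3k}(w)$ is a free product of $k$ copies of
$G_3(x_0^{-1}x_1x_0x_1^{-2})$, which is trivial \cite{Hi}.

\subsection{}
The word $w=(x_0x_2)^{-1}x_1(x_0x_2)x_1^{-2}$ is shown in \cite[\S4.3]{EH} to satisfy \eqref{hyp},
although $M_0\cap M_2$ is exceptional.  Theorem 1.1 applies to it for $n\geq8$, and Theorem 1.4 shows
that $G_7(w)$ is infinite as well.

\subsection{}
Taking $t=1$ in Theorem 1.3 shows that $G_n(w)$ is infinite when $w$ is $1$-pure and $n\geq 2k+2$.
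Corollary 1.4 of \cite{EH} states this bound assuming only that $w$ involves every letter and that
$M_0\cap M_k$ is not exceptional.  That assumption is weaker than $1$-purity, as the example in
\cite[\S4.1]{EH} shows, so the corollary is not a special case of Theorem 1.3.  Under the weaker
assumption we claim only the range $n\geq 3k+1$.

\end{document}
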